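\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bdiag}{\mathrm{diag}_b}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\step}{\vskip 3mm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A support preserving de Rham homotopy from a Thom form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\"utzi proved that the complex of relative forms on a compact manifold
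with boundary has a chain homotopy that preserves support near the boundary
and is a b-pseudodifferential operator of order $-1$. We give a short proof
of the full theorem. The kernel of the homotopy is a single differential
form on the b-double space. Its singular part is obtained by shrinking a
Thom form that lies on one side of the diagonal, and its smooth part comes
from the Poincar\'e lemma and the K\"unneth formula. The only analysis is
one explicit Fourier transform. We use neither elliptic theory nor a
composition theorem for pseudodifferential operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth compact $n$-manifold with boundary, not necessarily
orientable. A smooth form on $M$ is called relative if it pulls back to
zero on $\p M$. The relative forms make up a complex $\Omega(M,\p M)$.
They are also the smooth sections of a vector bundle
$E=\wedge T^*(M,\p M)$. In coordinates $(t,y)$ in which the boundary is
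$t=0$, this bundle has the frame
\begin{equation}\label{eq:frame}
dt\wedge dy^I,\qquad t\,dy^I
\end{equation}
with $I$ running over increasing multiindices. We look for an operator $G$
such that $\one-dG-Gd$ is a projection onto homology and such that,
informally:
\begin{enumerate}[label=(\roman*)]
\item\label{i:supp} $G$ does not move supports closer to the boundary.
\item\label{i:psdo} $G$ is pseudodifferential of order $-1$ up to the
boundary, in the sense of the b-calculus \cite{Melrose,Mazzeo}.
\end{enumerate}

The existence of such an operator is due to N\"utzi \cite{N1}, and has been
applied to the constraint equations of general relativity \cite{N2}. The
proof in \cite{N1}, the only one we know of, has three ingredients. The
first is an average of Poincar\'e homotopies on a collar, whose kernel is
analyzed by means of the implicit function theorem and a blowup of the
diagonal. The second is the Green's operator of the Hodge Laplacian with
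relative boundary conditions. The third is the composition theorem of the
b-calculus, which is needed to join the first two. The proof below avoids
this kernel analysis, the Green's operator, and the composition theorem.

We draw on two older lines of work. Solving $d\omega=\eta$ with controlled
support by averaging over paths goes back to Bogovskii \cite{Bog}. See
\cite{CM} for forms of all degrees, \cite{OT} for kernels supported in a
cone, and \cite{IMOT} for more general operators and curves. Our symbol
computation is a simple variant of the one in \cite{CM}. On the other hand,
building the kernel of a chain homotopy from the Thom class of the diagonal
and its K\"unneth decomposition is the standard construction of
``propagators'' in Chern--Simons theory \cite{BC,CaMn,CV}. Versions for
manifolds with boundary are in \cite{CMR,CILW}. To our knowledge,
\ref{i:supp} and \ref{i:psdo} are not considered there. Our observation is
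that both hold if the propagator is built on a suitable open subset of the
b-double space. From \cite{N1} we keep the idea that the paths should run
towards the boundary and be averaged in a way that respects boundary
dilation.

\step
Here is the precise statement, which is Theorem 1 of \cite{N1}.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth compact connected manifold whose boundary has the
components $Y_1,\dots,Y_N$, $N\ge1$, with boundary defining functions
$\rho_1,\dots,\rho_N$. Let $\eps_0>0$ be such that the sets
$\rho_i^{-1}([0,\eps_0])$ are pairwise disjoint collars
$[0,\eps_0]\times Y_i$ with first coordinate $\rho_i$. Then there are linear
maps $G:\Omega^k(M,\p M)\to\Omega^{k-1}(M,\p M)$, $k\in\mathbb Z$, such that
$G$ and $\Pi=\one-dG-Gd$ satisfy:
\begin{enumerate}[label=(a\arabic*)]
\item\label{a1} Algebra: $\Pi^2=\Pi$, $\Pi d=0$ and $d\Pi=0$. Thus $\Pi$
projects onto a complement of the exact forms in the closed forms.
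\item\label{a2} Support: For every $i$, every $0<\eps\le\frac{\eps_0}2$ and
every $\omega\in\Omega(M,\p M)$,
\begin{equation}\label{eq:supp}
\omega|_{\rho_i\le\eps}=0\quad\Rightarrow\quad(G\omega)|_{\rho_i\le\eps}=0.
\end{equation}
Every form in the image of $\Pi$ vanishes on each set
$\{\rho_i\le\frac{\eps_0}2\}$.
\item\label{a3} Analysis: In the notation of Definition \ref{def:b},
\[
G\in\Psi_b^{-1,(0,\emptyset,0)}(M;E),\qquad
\Pi\in\Psi^{-\infty,(\emptyset,0)}(M;E).
\]
\end{enumerate}
\end{theorem}

The weighted Sobolev estimates and the right inverses of divergence
operators in \cite{N1} are deduced there from \ref{a1}--\ref{a3}, so they
can equally be based on the operator constructed here.

\step
{\bf Proof strategy.}
A form $\kappa$ on the b-double space defines an operator $T_\kappa$ on
relative forms, and $T_{d\kappa}=dT_\kappa+T_\kappa d$ if $\kappa$ has degree
$n-1$. There is an open set $W$ such that $T_\kappa$ satisfies
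\eqref{eq:supp} whenever $\kappa$ is supported in $W$
(Section \ref{sec:kernels}). We choose a Thom form $\Theta$ of the diagonal
with support in $W$. Shrinking it to the diagonal gives a homotopy $G_0$
between $\one$ and $T_\Theta$ (Section \ref{sec:diag}). Within $W$, the form
$\Theta$ differs from a finite sum of product forms by an exact form
$d\kappa$ (Section \ref{sec:proof}). Then $G=G_0+T_\kappa$.

\section{Preliminaries}

After scaling all $\rho_i$ by the same constant we may assume $\eps_0=2$. We
write points of the collars as $(t,y)$, where $t=\rho_i$ and $y\in Y_i$. A
set such as $\{t\le1\}$ is understood as a union over all collars. We denote
the interior of $M$ by $M^\circ$ and set
\[
U=M\setminus\{t\le1\}.
\]
An operator is called \emph{support preserving} if it satisfies
\eqref{eq:supp} for all $i$ and $0<\eps\le1$. A subscript $c$ indicates
compact support. Compact supports may meet the boundary of the manifold in
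question.

\subsection{Facts from de Rham theory}

{\bf Fiber integration} \cite[\S6, \S7]{BT}.
Let $\pi$ be a map that is locally a projection $(x,z)\mapsto x$, with
$n$-dimensional fibers that may have boundary. A form on its domain is
\emph{twisted} if it has coefficients in the orientation line bundle of the
fibers. For compactly supported twisted forms one sets locally
\[
\pi_*\big(f(x,z)\,dx^I\wedge dz^1\wedge\dots\wedge dz^n\big)
=\Big(\int f(x,z)\,dz\Big)dx^I,
\]
and $\pi_*$ annihilates terms with fewer than $n$ factors $dz^j$. One has
$\pi_*(\pi^*\alpha\wedge\mu)=\alpha\wedge\pi_*\mu$. By Stokes' theorem,
$d\pi_*\mu=\pi_*d\mu$ if $\mu$ pulls back to zero on the hypersurface formed
by the boundaries of the fibers.

\step
{\bf Poincar\'e lemma} \cite[\S4]{BT}.
Let $\mu$ be a closed form on the product of a manifold and an interval with
coordinate $\tau$. If $\mu$ pulls back to zero on $\{\tau=\tau_0\}$, then
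\begin{equation}\label{eq:poincare}
\mu=d\int_{\tau_0}^{\tau}\iota_{\p_\tau}\mu,
\end{equation}
where the coefficients of $\iota_{\p_\tau}\mu$ are integrated in $\tau$.

\step
{\bf K\"unneth formula} \cite[\S5]{BT}, \cite[II.15]{Bredon}.
Let $o$ be the orientation line bundle of $M$. The exterior product of forms
induces an isomorphism
\begin{equation}\label{eq:kunneth}
H_c(U)\otimes H(M;o)\;\simeq\;H_c(U\times M;o),
\end{equation}
where no condition is imposed at $\p M$. (The usual Mayer--Vietoris proof
takes place in the factor $U$, and is not affected by $\p M$ or by $o$.)

\step
{\bf Thom forms.} The following is also standard. We include a proof that
covers the twisted case and the condition on the support.

\begin{lemma}\label{lem:thom}
Let $\pi:F\to M$ be a vector bundle of rank $n$, and let $O\subseteq F$ be an
open set that contains the image of a smooth section $V_0$. Then there is a
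closed twisted $n$-form $\Theta$ with compact support in $O$ and with
$\pi_*\Theta=1$.
\end{lemma}

\begin{proof}
Choose sections $V_1,\dots,V_\ell$ that span every fiber. Then
\[
P:M\times\R^\ell\to F,\qquad
P(p,\lambda)=V_0(p)+\textstyle\sum_j\lambda^jV_j(p)
\]
is a bundle of affine spaces. Choose $\zeta\in C_c^\infty(\R^\ell)$ with
integral one, supported so close to $0$ that
$P(M\times\supp\zeta)\subseteq O$. Set
$\Theta=P_*(\zeta\,d\lambda^1\wedge\dots\wedge d\lambda^\ell)$. Here the
fibers of $P$ are oriented using $\R^\ell$ and a local orientation of $F$.
Reversing the latter changes the sign, so $\Theta$ is a globally defined
twisted form. It is closed because $P_*$ commutes with $d$, and
$\pi_*\Theta=\int\zeta=1$ by Fubini.
\end{proof}

\subsection{b-pseudodifferential operators}

We need only the definition of these operators, for which we use the
conventions of \cite{N1}. The b-double space $M_b^2$ is obtained from
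$M\times M$ by blowing up the corners $Y_i\times Y_i$. This creates the front
face $\ff$. The lifts of $\p M\times M$, of $M\times\p M$ and of the diagonal
are denoted by $\lf$, $\rf$ and $\bdiag$. We work on the open subset
$X=M_b^2\setminus\lf$. Concretely, $X$ is the union of $M^\circ\times M$ and
\[
Z=\bigsqcup_i\big\{(t,y,u,y')\in[0,2)\times Y_i\times[0,\infty)\times Y_i
\ \big|\ tu<2\big\},
\]
where for $t>0$ the point $(t,y,u,y')$ is identified with
$((t,y),(t',y'))$, $t'=tu$. In $Z$ one has $\ff=\{t=0\}$, $\rf=\{u=0\}$ and
$\bdiag=\{u=1,\ y=y'\}$.

Let $\pi_L,\pi_R:X\to M$ be the projections to the two factors. The map
$\pi_L$ is locally a coordinate projection, on $Z$ with fiber variables
$(u,y')$. The boundaries of its fibers make up $\rf\cap X$, which $\pi_R$
maps into $\p M$.

A distribution on $M_b^2$ is \emph{classical conormal of order $m$} if it is
smooth away from $\bdiag$ and if near each point of $\bdiag$, in coordinates
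$(x,z)$ with $\bdiag=\{z=0\}$, it equals $\int e^{iz\cdot\xi}b(x,\xi)\,d\xi$
for a classical symbol $b$ of order $m$. At the front face, $x$ ranges over a
half space and $b$ is smooth up to its boundary. This notion is independent
of the coordinates and is preserved under multiplication by smooth functions
\cite[\S18.2]{Hormander}. Hence it makes sense for sections of vector
bundles, and is preserved by smooth bundle maps. Order $-\infty$ means smooth.

\begin{definition}\label{def:b}
Let $\rho_{\ff}$ be a defining function of $\ff$. The space
$\Psi_b^{m,(0,\emptyset,0)}(M;E)$ consists of the continuous operators on
$C^\infty(M,E)$ whose Schwartz kernel, written as a half-density and lifted to
$M_b^2$, is a finite sum of terms $\rho_{\ff}^{-1/2}\psi\mu$. Here $\mu$ is
classical conormal of order $m$, and $\psi\in C^\infty(M_b^2)$ vanishes to
infinite order at $\lf$. The space $\Psi^{m,(\emptyset,0)}(M;E)$ is defined
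in the same way, with $\psi$ vanishing to infinite order at both $\lf$ and
$\ff$.
\end{definition}

\begin{remark}\label{rem:criterion}
All our operators are continuous and have the form
\begin{equation}\label{eq:K}
(A\omega)(p)=\int_{\pi_L^{-1}(p)}K\cdot(\omega\circ\pi_R),
\end{equation}
where $K$ is a density along the fibers of $\pi_L$, with values in
$\Hom(\pi_R^*E,\pi_L^*E)$ and with compact support in $X$. If $K$ is classical
conormal of order $m$, then $A\in\Psi_b^{m,(0,\emptyset,0)}(M;E)$. Indeed, on
$Z$ write $K=K'\,|du\,dy'|=t^{-1}K'\,|dt'dy'|$. The corresponding half-density
is
\[
t^{-1}K'\,|dt\,dy\,dt'dy'|^{1/2}=t^{-1/2}K'\,|dt\,dy\,du\,dy'|^{1/2},
\]
and one can take any $\psi\in C_c^\infty(X)$ that equals one near $\supp K$.
If $\supp K$ is also disjoint from $\ff$, then
$A\in\Psi^{m,(\emptyset,0)}(M;E)$.
\end{remark}

\subsection{Differential forms as kernels}\label{sec:kernels}

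Define the open subset
\[
W=(U\times M)\cup Z_1\subseteq X,\qquad
Z_1=Z\cap\{u<1\}=\bigsqcup_i\,[0,2)\times Y_i\times[0,1)\times Y_i.
\]
We denote by $\widetilde\Omega^q_c(W)$ the smooth $q$-forms on $X$, twisted
with respect to $\pi_L$, that have compact support in $W$. For
$\kappa\in\widetilde\Omega_c^q(W)$ and $\omega\in\Omega^k(M,\p M)$ set
\[
T_\kappa\omega=(-1)^{k(n-q)}\,\pi_{L*}(\pi_R^*\omega\wedge\kappa).
\]

\begin{lemma}\label{lem:T}
The map $T_\kappa$ sends $\Omega^k(M,\p M)$ to $\Omega^{k+q-n}(M,\p M)$ and
satisfies:
\begin{enumerate}[label=(a\arabic*)]
\item\label{T1} Algebra: If $q=n-1$ then $T_{d\kappa}=dT_\kappa+T_\kappa d$.
\item\label{T2} Support: $T_\kappa$ is support preserving.
\item\label{T3} Analysis: $T_\kappa$ has the form \eqref{eq:K} with
$K=\Lambda\kappa$, where $\Lambda$ is a smooth vector bundle map over $X$
that does not depend on $\kappa$. In particular
$T_\kappa\in\Psi_b^{-\infty,(0,\emptyset,0)}(M;E)$.
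\end{enumerate}
\end{lemma}

\begin{proof}
\ref{T3}: Over $M^\circ\times M$ the existence of $\Lambda$ is clear, since
$E=\wedge T^*M$ over $M^\circ$. We show that it extends smoothly to $Z$. The
pullbacks of the frame \eqref{eq:frame} along $\pi_R$ are
\[
(u\,dt+t\,du)\wedge dy'^I,\qquad tu\,dy'^I.
\]
Every term contains a factor $dt$ or a factor $t$. This remains true after
we wedge with a monomial in $dt,dy,du,dy'$ and take the coefficient of
$du\wedge dy'^1\wedge\dots\wedge dy'^{n-1}$. The result is therefore a
combination of the forms \eqref{eq:frame} with coefficients that are smooth
on $Z$. Up to sign, these coefficients are the matrix entries of $\Lambda$.
It follows that $T_\kappa$ maps smooth sections of $E$ continuously to smooth
sections of $E$, and Remark \ref{rem:criterion} applies.

\ref{T1}: Since $\omega$ is relative, $\pi_R^*\omega$ pulls back to zero on
$\rf\cap X$. Hence there is no boundary term in Stokes' theorem, and
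\[
dT_\kappa\omega
=(-1)^k\pi_{L*}(\pi_R^*d\omega\wedge\kappa)+\pi_{L*}(\pi_R^*\omega\wedge d\kappa)
=-T_\kappa d\omega+T_{d\kappa}\omega.
\]

\ref{T2}: The points of $W$ that lie over $(t,y)$ with $t\le1$ belong to
$Z_1$. So $(T_\kappa\omega)(t,y)$ depends only on the values of $\omega$ at
points $(tu,y')$ of the same collar with $u<1$.
\end{proof}

\section{Tubular neighborhood of diagonal}\label{sec:diag}

In this section we construct the singular part of the homotopy.

\begin{lemma}\label{lem:G0}
There are a closed form $\Theta\in\widetilde\Omega^n_c(W)$ and linear maps
$G_0:\Omega^k(M,\p M)\to\Omega^{k-1}(M,\p M)$ that satisfy:
\begin{enumerate}[label=(a\arabic*)]
\item\label{G1} Algebra: $\one-T_\Theta=dG_0+G_0d$.
\item\label{G2} Support: $G_0$ is support preserving.
\item\label{G3} Analysis: $G_0\in\Psi_b^{-1,(0,\emptyset,0)}(M;E)$.
\end{enumerate}
\end{lemma}

The first two properties are proved in Section \ref{sec:def}, the third in
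Section \ref{sec:symbol}.

\subsection{Construction of operator}\label{sec:def}

Let $F\to M$ be the b-tangent bundle, whose sections are the vector fields
tangent to $\p M$. Over $M^\circ$ it is the tangent bundle. Over a collar its
elements are $v=a\,t\p_t+w$ with $a\in\R$ and $w\in T_yY_i$. Choose a
Riemannian metric on $M^\circ$ that is a product $(d\log t)^2+g_{Y_i}$ for
$t\le\frac32$. It extends to a fiber metric on $F$.

Consider the map $F_p\ni v\mapsto(p,\exp_pv)$ for $p\in M^\circ$. For
$t<\frac54$ and small $|v|$ it is given, in the coordinates of $Z$, by
\begin{equation}\label{eq:exp}
(t,y,a,w)\mapsto(t,y,u,y')=(t,y,e^a,\exp_yw).
\end{equation}
Thus it extends smoothly to $t=0$, as a map into $X$. It commutes with the
projections to $M$, sends the zero section to $\bdiag$, and has invertible
differential there. Since $M$ is compact, for small $r>0$ it maps
$B=\{v\in F:|v|<r\}$ diffeomorphically onto an open neighborhood of $\bdiag$
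in $X$. We identify $B$ with this neighborhood. Then $\pi_L$ is the bundle
projection, and $\pi_R=\pi_L$ on the zero section.

Let $m_s:F\to F$ be multiplication by $s$, and define the open set
\[
O=B\setminus\{t\le1,\ a\ge0\}.
\]
Then $O\subseteq W$ by \eqref{eq:exp}, and $m_s(O)\subseteq O$ for $0<s\le1$.
Moreover $O$ contains the image of the section $-c\,\chi(t)\,t\p_t$, if $c>0$
is small and $\chi$ is a cutoff that equals one for $t\le1$ and is supported
in $t<2$. By Lemma \ref{lem:thom} there is a closed twisted $n$-form $\Theta$
on $F$ with compact support in $O$ and $\pi_{L*}\Theta=1$.

We now shrink $\Theta$ to the zero section, as in the usual transgression of
a Thom form \cite{MQ}. Let $R$ be the radial vector field on $F$, whose flow
is $m_{e^\tau}$. For $0<s\le1$ set
\[
\theta=\iota_R\Theta,\qquad
\Theta_s=m_{1/s}^*\Theta,\qquad
\theta_s=m_{1/s}^*\theta.
\]
The forms $\Theta_s$ and $\theta_s$ are supported in
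$m_s(\supp\Theta)\subseteq O$, hence belong to $\widetilde\Omega_c(W)$. Since
$\Theta$ is closed, Cartan's formula gives $\p_s\Theta_s=-s^{-1}d\theta_s$.
By Lemma \ref{lem:T},
\begin{equation}\label{eq:derivative}
-\p_sT_{\Theta_s}=\tfrac1s\,(dT_{\theta_s}+T_{\theta_s}d).
\end{equation}
Define
\begin{equation}\label{eq:G0}
G_0=\int_0^1T_{\theta_s}\,\frac{ds}s.
\end{equation}

To see that this converges, we substitute $v\mapsto sv$ in the fiber
integrals:
\[
T_{\Theta_s}\omega=\pi_{L*}\big((\pi_Rm_s)^*\omega\wedge\Theta\big),\qquad
T_{\theta_s}\omega=(-1)^k\pi_{L*}\big((\pi_Rm_s)^*\omega\wedge\theta\big).
\]
The right hand sides are smooth in $(s,p)\in[0,1]\times M$, including at
$s=0$, and depend continuously on $\omega$ in the $C^\infty$ topology. Since
$\pi_Rm_0=\pi_L$, their values at $s=0$ are
\[
\omega\wedge\pi_{L*}\Theta=\omega,\qquad
(-1)^k\omega\wedge\pi_{L*}\theta=0,
\]
where $\pi_{L*}\theta=0$ because $\theta$ has degree $n-1$. Hence
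$s^{-1}T_{\theta_s}\omega$ is smooth on $[0,1]\times M$, and $G_0$ is a
continuous operator. It maps relative forms to relative forms and is support
preserving, because this holds for each $T_{\theta_s}$. This proves \ref{G2}.
Integrating \eqref{eq:derivative} over $s$ gives \ref{G1}.

\subsection{Fourier transform of kernel}\label{sec:symbol}

Consider the form $\eta=\int_0^1\theta_s\,ds/s$. Choose local coordinates $x$
on $M$ and orthonormal linear coordinates $z\in\R^n$ on the fibers of $F$, so
that $\bdiag=\{z=0\}$. Then $\theta$ is a sum of terms
$f(x,z)\,dx^I\wedge dz^J$ with $|I|+|J|=n-1$, where $f$ is smooth, also at the
front face, and vanishes for $|z|\ge r$. Since $-1-|J|=|I|-n$, the
corresponding coefficient of $\eta$ is
\[
h(x,z)=\int_0^1s^{|I|}\,s^{-n}f(x,z/s)\,ds.
\]
The $L^1$-norm of $z\mapsto s^{-n}f(x,z/s)$ does not depend on $s$, so Fubini's
theorem applies. By \eqref{eq:G0} and Lemma \ref{lem:T}, the operator $G_0$
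has the form \eqref{eq:K} with $K=\Lambda\eta$, which has compact support in
$B\subseteq X$.

The function $h$ is smooth for $z\ne0$, because the integrand vanishes for
$s\le|z|/r$. Its Fourier transform in $z$ is the smooth function
\[
\hat h(x,\xi)=\int_0^1s^{|I|}\hat f(x,s\xi)\,ds,
\]
where $\hat f$ is a Schwartz function of $\xi$ that depends smoothly on $x$.
For $|\xi|\ge1$ write $\int_0^1=\int_0^\infty-\int_1^\infty$. The first
integral is smooth and homogeneous in $\xi$ of degree $-1-|I|$. The second
decays rapidly in $\xi$, together with all its derivatives. Thus $\hat h$ is
a classical symbol of order $-1$. Therefore $\eta$, and with it
$\Lambda\eta$, is classical conormal of order $-1$. Now \ref{G3} follows from
Remark \ref{rem:criterion}, and Lemma \ref{lem:G0} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to replace the error $T_\Theta$ in Lemma \ref{lem:G0} by a
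projection. By Lemma \ref{lem:T} we are free to change $\Theta$ by an exact
form in $\widetilde\Omega_c(W)$, so this is a question about the topology
of $W$.

\subsection{Reduction to product forms}

\begin{lemma}\label{lem:W}
Every closed $\Theta\in\widetilde\Omega_c^n(W)$ can be written as
\[
\Theta=\Phi+d\kappa,\qquad
\Phi=\textstyle\sum_j\pi_L^*\alpha_j\wedge\pi_R^*\beta_j,
\]
where $\kappa\in\widetilde\Omega_c^{n-1}(W)$, the sum is finite, the forms
$\alpha_j\in\Omega_c(U)$ and $\beta_j\in\Omega(M;o)$ are closed, and the
classes of the $\alpha_j$ are linearly independent in $H_c(U)$.
\end{lemma}

\begin{proof}
The set $\supp\Theta\setminus Z_1$ is a compact subset of $U\times M$. So for
some $0<\delta<1$, the part of $\supp\Theta$ that $\pi_L$ maps to
$\{t\le1+\delta\}$ lies in $Z_1$. This part is compact, hence contained in
$\{u<u_0\}$ for some $u_0<1$. Over $\{t<1+\delta\}$ define
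\[
\sigma=\int_{u_0}^u\iota_{\p_u}\Theta
\]
on $Z_1$, and $\sigma=0$ outside of $Z_1$. This form vanishes for $u\ge u_0$,
so it is smooth, and $d\sigma=\Theta$ by \eqref{eq:poincare}.

Let $\chi(t)$ be a cutoff that equals one near $\{t\le1\}$ and is supported in
$\{t<1+\delta\}$. Then $\chi\sigma\in\widetilde\Omega^{n-1}_c(W)$, and the
closed form $\Theta-d(\chi\sigma)$ has compact support in $U\times M$. By
\eqref{eq:kunneth} it equals $\Phi+d\kappa'$, where $\kappa'$ has compact
support in $U\times M$ and the $\alpha_j$ represent distinct elements of a
homogeneous basis of $H_c(U)$. Set $\kappa=\chi\sigma+\kappa'$.
\end{proof}

\subsection{Sum of homotopies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta$ and $G_0$ from Lemma \ref{lem:G0}, write $\Theta=\Phi+d\kappa$
as in Lemma \ref{lem:W}, and set
\[
G=G_0+T_\kappa.
\]
By Lemmas \ref{lem:T} and \ref{lem:G0} we have
$\Pi=T_\Theta-T_{d\kappa}=T_\Phi$. That is,
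\begin{equation}\label{eq:Pi}
\Pi\omega=\sum_j\pm\,\alpha_j\int_M\omega\wedge\beta_j,
\end{equation}
where only terms with $\deg\alpha_j=\deg\omega$ contribute and the signs
depend only on this degree.

\ref{a2}: Both $G_0$ and $T_\kappa$ are support preserving, and the
$\alpha_j$ vanish on $\{t\le1\}$.

\ref{a3}: Both $G_0$ and $T_\kappa$ belong to
$\Psi_b^{-1,(0,\emptyset,0)}(M;E)$. The kernel $\Lambda\Phi$ of $\Pi$ is smooth
and has compact support in $U\times M$, which is disjoint from $\ff$. Hence
$\Pi\in\Psi^{-\infty,(\emptyset,0)}(M;E)$ by Remark \ref{rem:criterion}.

\ref{a1}: The $\alpha_j$ are closed, so $d\Pi=0$. Since $\Pi=\one-dG-Gd$
commutes with $d$, also $\Pi d=0$. For a relative form $\omega$ consider
\[
\alpha=(\Pi-\Pi^2)\omega=(dG+Gd)\Pi\omega=d\gamma,\qquad\gamma=G\Pi\omega.
\]
By \eqref{eq:Pi}, $\alpha$ is a linear combination of the $\alpha_j$. In
particular it vanishes on $\{t<1+\delta\}$ for some $0<\delta<1$. On this set
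$\gamma$ is closed and relative, so $\gamma=d\nu$ there by
\eqref{eq:poincare}. With a cutoff $\chi$ as in the previous proof,
$\gamma-d(\chi\nu)$ is a primitive of $\alpha$ with compact support in $U$.
Since the $\alpha_j$ are independent in $H_c(U)$, it follows that $\alpha=0$.
Thus $\Pi^2=\Pi$.
\end{proof}

\begin{example}
Let $M$ be an interval. Over $\{t\le1\}$ one can take $\Theta=\phi(u)\,du$,
with $\phi$ supported in $(0,1)$ and $\int\phi=1$. There, for $u<1$,
\[
\eta=-\int_0^u\phi,\qquad\kappa=-\int_u^1\phi,\qquad\eta+\kappa=-1,
\]
and both vanish for $u>1$. Hence
$G(f\,dt)=\int_0^1f(tu)\,t\,du=\int_0^tf$ near the boundary, as expected.
\end{example}

\end{document}
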